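\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{OP}[Thm]{Open Problem}
\newtheorem*{thma}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\VF}{\operatorname{VF}_{\mathrm{alg}}}
\newcommand{\Lie}{\operatorname{Lie}_{\mathrm{alg}}}
\newcommand{\Lieh}{\operatorname{Lie}_{\mathrm{hol}}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Auth}{\operatorname{Aut}_{\mathrm{hol}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{From Flexibility to the Density Property}
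\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth flexible affine variety of dimension at least two has the algebraic density property if its Derksen invariant is trivial. In dimension at least three we also prove the corresponding statement for volume preserving vector fields. The condition on the Derksen invariant is automatic for surfaces and for varieties with a non-trivial $\SL_2$-action, and its holomorphic form is necessary and sufficient for the density property. We also show that the regular fibers arising in holomorphic factorization into $\Sp_{2n}(\C)$, $n\ge2$, are flexible and have both algebraic density properties. This answers a question of Ivarsson, Kutzschebauch and L{\o}w.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

There are two standard ways of saying that a smooth affine variety has many complete vector fields. The variety is \emph{flexible} if the generators of algebraic $(\C,+)$-actions span every tangent space \cite{AFKKZ}. It has the \emph{algebraic density property} if the complete algebraic vector fields generate the Lie algebra of all algebraic vector fields \cite{Var01}. The first condition is checked point by point, and it suffices for the Oka principle. The second is global, and it is the one needed to carry the approximation theory of Anders\'en and Lempert \cite{AL} from $\C^d$ to other manifolds. Its consequences include approximation of isotopies of biholomorphic maps by automorphisms, embedding theorems for Stein manifolds \cite{AFRW}, and the Oka property of complements of compact holomorphically convex sets \cite{Kus}. See \cite{FK} for a survey.

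The relation between the two notions comes up in holomorphic factorization. Ivarsson, Kutzschebauch and L{\o}w \cite{IKL} factor null-homotopic holomorphic maps into $\Sp_4(\C)$ by constructing complete vector fields on the fibers of the map which sends a sequence of elementary matrices to the last row of their product. Their theorem has since been extended to $\Sp_{2n}(\C)$ by Schott \cite{Sch}, with a second proof in \cite{HKT}. At the end of \cite{IKL} they ask which stronger properties these fibers have, and they name flexibility, the algebraic density property and its volume preserving version. Behind this lies a general question: does the first of these properties imply the others?

So far the density property has been established one family at a time. Among the known cases are semisimple groups \cite{TV}, affine homogeneous spaces \cite{DDK,KK17}, hypersurfaces $uv=p(x)$ \cite{KK08b}, several classes of Gizatullin surfaces \cite{Don,AKP,An18} and Calogero--Moser spaces \cite{An21}. The main general tool is the criterion of Kaliman and Kutzschebauch \cite{KK08}, together with its variants \cite{KK16,Leu,AFHKS}. It calls for a \emph{compatible pair}. This means two complete fields such that the products of their first integrals span a space containing a non-zero ideal, and such that some function has degree one for the first field and is killed by the second. Both requirements put the two fields in special position, and flexibility does not provide such a position.

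We show that no special position is needed. Let $\cD(X)$ be the subalgebra of $\C[X]$ generated by the invariants of all non-trivial $(\C,+)$-actions on $X$. This is the \emph{Derksen invariant}, and it is called trivial if it equals $\C[X]$. Our main result is the following (see Section \ref{s:prelim} for terminology).

\begin{thma}[also Theorems \ref{t:adp} and \ref{t:volume}]
Let $X$ be a smooth flexible affine variety of dimension $d\ge2$ such that $\C[X]$ is integral over $\cD(X)$.
\begin{enumerate}
\item $X$ has the algebraic density property.
\item If $d\ge3$ and $\omega$ is an algebraic volume form on $X$, then the locally nilpotent vector fields generate a Lie algebra containing every algebraic field $\xi$ for which $\iota_\xi\omega$ is exact. In particular $X$ has the algebraic volume density property if $H^{d-1}(X,\C)=0$.
\end{enumerate}
\end{thma}

The hypothesis on $\cD(X)$ always holds for flexible surfaces and for varieties with a non-trivial action of $\SL_2(\C)$. Thus \emph{every smooth flexible affine surface, and every smooth flexible affine $\SL_2$-variety, has the algebraic density property}. For surfaces we obtain more, namely a necessary and sufficient condition valid for all smooth Gizatullin surfaces.

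We do not know whether the hypothesis can fail for a smooth flexible variety, so we do not prove that flexibility alone implies the density property. We do prove that nothing else stands in the way: a smooth flexible variety has the density property if and only if it satisfies the holomorphic form of the hypothesis (Theorem \ref{t:hol}).

Our main tool is the identity
\[
[k\delta,[s\delta,\xi]]-[\delta,[ks\delta,\xi]]=\delta(s)\,\xi(k)\,\delta\qquad\text{when }\delta(k)=0,
\]
in which $\xi$ is an arbitrary vector field. It takes the place of the single bracket identity of \cite{KK08}. Since nothing is required of $\xi$, it can be iterated along any sequence of $(\C,+)$-actions. The overall plan, to find one submodule inside the Lie algebra and then spread it over the variety, is that of \cite{KK08}. Working with potentials of volume preserving fields is an idea from \cite{KK16}.

The paper is organized as follows. Section \ref{s:prelim} collects the facts about vector fields that we use, and Section \ref{s:statement} contains the precise statements and an overview of the proofs. In Section \ref{s:identity} we prove the identity and iterate it. Sections \ref{s:adp}, \ref{s:hol} and \ref{s:volume} treat the algebraic, the holomorphic and the volume preserving case. In Section \ref{s:classes} we verify the hypothesis for surfaces, $\SL_2$-varieties and suspensions, and in Section \ref{s:fibers} we answer the question from \cite{IKL}. Section \ref{s:open} lists some open questions.

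\section{Vector fields and first integrals}\label{s:prelim}

Throughout, $X$ is a smooth irreducible complex affine variety of dimension $d\ge2$. We write $\C[X]$ for the regular and $\cO(X)$ for the holomorphic functions. For subspaces $V,V'$ of a ring, $VV'$ is the linear span of the products. Subalgebras contain the constants, so that $AA'$ is the algebra generated by two subalgebras $A$ and $A'$. A subalgebra of $\C[X]$ is \emph{birational} if its field of fractions is $\C(X)$. Two non-zero vector fields $\xi,\eta$ are \emph{proportional} if $\xi\wedge\eta=0$. This is an equivalence relation.

Let $\VF(X)$ be the module of algebraic vector fields. Let $\Lie(X)$ and $\Lieh(X)$ be the Lie algebras generated by the complete algebraic and by the complete holomorphic fields. Complete means that the flow exists for all complex times.

\begin{Def}
$X$ has the \emph{algebraic density property} if $\Lie(X)=\VF(X)$. It has the \emph{density property} if $\Lieh(X)$ is dense in the space of holomorphic vector fields. If $\omega$ is a nowhere vanishing algebraic $d$-form, then $X$ has the \emph{algebraic volume density property} if the complete algebraic fields preserving $\omega$ generate the Lie algebra of all algebraic fields preserving $\omega$.
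\end{Def}

By an \emph{LND} we mean a non-zero locally nilpotent derivation $\delta$ of $\C[X]$, that is, the generator of a non-trivial algebraic $(\C,+)$-action. We put $B_\delta=\ker\delta\subset\C[X]$. The following facts are standard, see \cite{Fre} for (F1) and (F2) and \cite{Var99} for (F3).

\begin{enumerate}
\item[(F1)] There is $s\in\C[X]$ with $q=\delta(s)\in B_\delta\setminus\{0\}$. For any such $s$ the ring $\C[X]_q$ is the polynomial ring $(B_\delta)_q[s]$. Hence $(B_\delta)_q$ is finitely generated, it separates the orbits in $\{q\ne0\}$, and a non-zero vector field that kills $B_\delta$ is proportional to $\delta$.
\item[(F2)] If $0\ne k\in B_\delta$, then $k\delta$ is an LND. Every LND preserves every algebraic volume form.
\item[(F3)] If $\theta$ is complete and $\theta^2(s)=0$, then $s\theta$ is complete. Indeed, in the time coordinate $t$ of an orbit of $\theta$ it has the form $(a+bt)\partial/\partial t$.
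\end{enumerate}

The flows of the LNDs generate a group $\SAut(X)$. In Section \ref{s:volume} we need three results of Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg \cite[Theorems 0.1 and 1.15, and Section 4]{AFKKZ}.

\begin{Thm}\label{t:afkkz}
Let $X$ be flexible, and let $\Delta\subset X\times X$ be the diagonal.
\begin{enumerate}
\item $\SAut(X)$ acts transitively on $X$ and on $(X\times X)\setminus\Delta$.
\item The stabilizer of a point $p$ induces the group $\SL(T_pX)$ on $T_pX$.
\item If $Y,Y'$ are locally closed subvarieties of $(X\times X)\setminus\Delta$, then $\dim(Y\cap gY')\le\dim Y+\dim Y'-2d$ for some $g\in\SAut(X)$.
\end{enumerate}
\end{Thm}

Part (3) is their version of Kleiman's transversality theorem, applied to the open orbit in $X\times X$.

The algebra $\cD(X)$ is generated by all the $B_\delta$. Let $\cI(X)\supset\cD(X)$ be the subalgebra of $\C[X]$ generated by the kernels of all non-zero complete algebraic vector fields.

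\begin{Lem}\label{l:conductor}
Suppose that $X$ has two LNDs which are not proportional.
\begin{enumerate}
\item There are LNDs $\delta_1,\dots,\delta_r$ such that $B_{\delta_1}\cdots B_{\delta_r}$ is birational.
\item If $\C[X]$ is integral over $\cD(X)$, then these can be chosen so that $B_{\delta_1}\cdots B_{\delta_r}$ contains a non-zero ideal of $\C[X]$.
\item If $\C[X]$ is integral over $\cI(X)$, then a product of kernels of finitely many non-zero complete algebraic fields contains a non-zero ideal of $\C[X]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\delta,\sigma$ be non-proportional LNDs. The algebra $\cD(X)$ is invariant under the flow of $\delta$, which is polynomial in time, so it is stable under $\delta$. By (F1) there is $y\in B_\sigma$ with $\delta(y)\ne0$. One of the functions $s=\delta^m(y)\in\cD(X)$ satisfies $\delta(s)\ne0=\delta^2(s)$. By (F1), $s$ and $B_\delta$ generate the field $\C(X)$. Since $s$ involves only finitely many kernels, (1) follows.

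In cases (2) and (3) we can find a finitely generated birational subalgebra $A$ of $\cD(X)$, respectively $\cI(X)$, over which $\C[X]$ is a finite module. If $c\in A\setminus\{0\}$ is a common denominator of module generators, then $c\,\C[X]\subset A$. The generators of $A$ involve only finitely many kernels.
\end{proof}

\begin{Lem}\label{l:stable}
Let $J\subset\C[X]$ be a non-zero ideal which is stable under a set of vector fields spanning $T_pX$. Then $p$ is not a zero of $J$.
\end{Lem}

\begin{proof}
Take $f\in J\setminus\{0\}$ of least vanishing order at $p$. If this order were positive, one of the fields would lower it.
\end{proof}

\begin{Rem}\label{r:trivial}
If $X$ is flexible, then $\C[X]$ is integral over $\cD(X)$ only when $\cD(X)=\C[X]$. Indeed, the largest ideal of $\C[X]$ contained in $\cD(X)$ is non-zero by Lemma \ref{l:conductor} and is invariant under $\SAut(X)$, so it has no zeros by Lemma \ref{l:stable}.
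\end{Rem}

\section{Statement of the results and overview of the proofs}\label{s:statement}

We prove part (1) of the Main Theorem in a stronger form. First integrals of all complete fields are allowed, and flexibility is needed at one point only.

\begin{Thm}\label{t:adp}
Suppose that the LNDs span the tangent space of $X$ at some point and that $\C[X]$ is integral over $\cI(X)$. Then there is a non-zero ideal $J\subset\C[X]$, stable under $\Lie(X)$, such that
\[
J\cdot\VF(X)\subset\Lie(X).
\]
Consequently $X$ has the algebraic density property if and only if $\Lie(X)$ spans every tangent space. This is the case when $X$ is flexible.
\end{Thm}

In the holomorphic category we get a characterization with no additional hypothesis. We write $\Auth(X)$ for the group of holomorphic automorphisms.

\begin{Thm}\label{t:hol}
For a flexible $X$ the following are equivalent.
\begin{enumerate}
\item $X$ has the density property.
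\item The only closed $\Auth(X)$-invariant subalgebras of $\cO(X)$ are $\C$ and $\cO(X)$.
\item The functions $k\circ\alpha$, where $k\in\cD(X)$ and $\alpha\in\Auth(X)$, generate a dense subalgebra of $\cO(X)$.
\end{enumerate}
\end{Thm}

A field $\xi$ preserves a volume form $\omega$ exactly when $\iota_\xi\omega$ is closed. We call $\xi$ \emph{exact} if $\iota_\xi\omega$ is the differential of an algebraic form.

\begin{Thm}\label{t:volume}
Let $X$ be flexible of dimension $d\ge3$, with $\C[X]$ integral over $\cD(X)$, and let $\omega$ be an algebraic volume form. Then the Lie algebra generated by the LNDs contains all exact fields. Consequently $X$ has the algebraic volume density property if and only if $H^{d-1}(X,\C)$ is spanned by the classes $[\iota_\theta\omega]$ of complete algebraic fields $\theta$ preserving $\omega$.
\end{Thm}

The next result shows how little is being assumed about $\cD(X)$.

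\begin{Prop}\label{p:automatic}
In each of the following cases $\C[X]$ is integral over $\cD(X)$.
\begin{enumerate}
\item $X$ is a surface with two non-proportional LNDs.
\item $\SL_2(\C)$ acts algebraically and non-trivially on $X$.
\item $X=\{uv=f\}\subset\C^2\times Y$, where $f\in\C[Y]$ is non-constant and $\cD(Y)=\C[Y]$.
\end{enumerate}
\end{Prop}

The varieties in (3) are the suspensions over $Y$. They are flexible when $Y$ is \cite{AKZ}, so the class of varieties covered by the Main Theorem is closed under smooth suspension. Case (2) includes the affine homogeneous spaces of semisimple groups and the Calogero--Moser spaces.

The surfaces in (1) are the smooth \emph{Gizatullin surfaces} (we do not count $\C\times\C^*$ among them). Not all of them are flexible \cite{Kov}. The density property was known for those with a reduced degenerate fiber \cite{An18}, following the special cases in \cite{KK08b,Don,AKP}.

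\begin{Cor}\label{c:surfaces}
A smooth Gizatullin surface has the algebraic density property if and only if its complete algebraic vector fields have no common zero. In particular every smooth flexible affine surface has the algebraic density property.
\end{Cor}

Finally we turn to the fibers of \cite{IKL}. For symmetric $(n\times n)$-matrices $S_1,\dots,S_K$ let $\Phi_K(S_1,\dots,S_K)\in\C^{2n}\setminus\{0\}$ be the last row of the product of $K$ alternating factors
\[
\begin{pmatrix}I_n&0\\S_1&I_n\end{pmatrix}
\begin{pmatrix}I_n&S_2\\0&I_n\end{pmatrix}
\begin{pmatrix}I_n&0\\S_3&I_n\end{pmatrix}\cdots.
\]
A fiber is \emph{regular} if it contains no critical point of $\Phi_K$. For $n=2$ these are the smooth fibers of \cite{IKL}.

\begin{Thm}\label{t:fibers}
For $n\ge2$ and $K\ge3$ every regular fiber of $\Phi_K$ is flexible and has the algebraic density property and the algebraic volume density property.
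\end{Thm}

The strategy for Theorem \ref{t:adp} is as follows. Suppose that a space $V$ of functions satisfies $V\xi\subset\Lie(X)$. The bracket identity transfers $V$ from $\xi$ to any LND $\delta$ not proportional to $\xi$. In doing so it multiplies $V$ by the whole algebra $B_\delta$, at the price of one fixed non-zero factor. After finitely many transfers the space contains an ideal, by Lemma \ref{l:conductor}. The accumulated factor does no harm, because the largest submodule of $\Lie(X)$ is stable under brackets. Theorem \ref{t:hol} is the same argument with approximation on compact sets.

The fields $s\delta$ do not preserve volume, so Theorem \ref{t:volume} needs a different device. There we start from pairs of LNDs in general position, and we multiply their algebras of invariants by taking second differences.

\section{A bracket identity}\label{s:identity}

\begin{Lem}\label{l:identity}
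Let $\delta,\xi$ be vector fields and let $k,s$ be functions with $\delta(k)=0$. Then
\begin{equation}\label{e:identity}
[k\delta,[s\delta,\xi]]-[\delta,[ks\delta,\xi]]=\delta(s)\,\xi(k)\,\delta.
\end{equation}
\end{Lem}

\begin{proof}
Put $\eta=[s\delta,\xi]$ and $h=\xi(k)$. Since $\delta(k)=0$ we have $\eta(k)=s\,\delta(h)$, and therefore
\[
[k\delta,\eta]=k[\delta,\eta]-s\,\delta(h)\,\delta.
\]
On the other hand $[ks\delta,\xi]=k\eta-sh\,\delta$, so that
\[
[\delta,[ks\delta,\xi]]=k[\delta,\eta]-\bigl(\delta(s)h+s\,\delta(h)\bigr)\delta.
\]
Subtracting gives \eqref{e:identity}.
\end{proof}

The rest of this section is valid in two settings. In the algebraic setting all functions and fields are algebraic, $L=\Lie(X)$, and a \emph{shear field} is an LND. In the holomorphic setting $L=\Lieh(X)$, and a shear field is the pull-back $\delta$ of an LND by some $\alpha\in\Auth(X)$. In that case $B_\delta$ denotes the pull-back of the algebraic kernel by the same $\alpha$.

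\begin{Lem}\label{l:transfer}
Let $\delta$ be a shear field, let $\xi\neq 0$ be a field not proportional to $\delta$, and let $V$ be a space of functions with $V\xi\subset L$. Then there is a function $c\ne0$ such that
\[
c\,V B_\delta\cdot\delta\subset L.
\]
\end{Lem}

\begin{proof}
By (F1) there are $s$ with $q=\delta(s)\in B_\delta\setminus\{0\}$ and $k\in B_\delta$ with $\xi(k)\ne0$. Let $g\in V$ and $b\in B_\delta$. The fields $\delta$, $k\delta$, $bs\delta$ and $kbs\delta$ are complete by (F3), and $g\xi\in L$. Applying \eqref{e:identity} with $bs$ in place of $s$ and $g\xi$ in place of $\xi$, we find
\[
q\,\xi(k)\,g\,b\,\delta\in L.
\]
So $c=q\,\xi(k)$ will do.
\end{proof}

\begin{Prop}\label{p:chain}
Suppose that $X$ has two non-proportional LNDs. Let $\theta\ne0$ be a complete field and let $\delta_1,\dots,\delta_r$ be shear fields. Then there is a function $c\ne0$ such that
\[
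c\,(\ker\theta)\,B_{\delta_1}\cdots B_{\delta_r}\cdot\delta_r\subset L.
\]
\end{Prop}

\begin{proof}
If two neighbours in the sequence $\theta,\delta_1,\dots,\delta_r$ are proportional, insert between them an LND which is not proportional to them. This can only enlarge the product of the kernels. We have $(\ker\theta)\,\theta\subset L$ by (F3). Now apply Lemma \ref{l:transfer} successively along the sequence.
\end{proof}

\section{Proof of Theorem \ref{t:adp}}\label{s:adp}

Put $L=\Lie(X)$. Since $d\ge2$, there are two non-proportional LNDs.

Fix an LND $\delta$ and let $N=\{g\in\C[X]:g\delta\in L\}$. We first show that $N$ contains a non-zero ideal. By Lemma \ref{l:conductor} there are a birational algebra $A=B_{\delta_1}\cdots B_{\delta_r}$, in which we may take $\delta_r=\delta$, and non-zero complete fields $\theta_1,\dots,\theta_t$ such that
\[
R=A\,(\ker\theta_1)\cdots(\ker\theta_t)
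\]
contains a non-zero ideal. By Proposition \ref{p:chain} there are $c_i\ne0$ with $c_iA\ker\theta_i\subset N$.

Choose $a\in A$ with $\delta(a)\ne0$. As in \cite{KK08} we use the relation
\[
[f\delta,ag\delta]-[af\delta,g\delta]=2fg\,\delta(a)\,\delta.
\]
It shows that if $A',A''$ are algebras containing $A$, with $c'A'\subset N$ and $c''A''\subset N$, then $c'c''\delta(a)A'A''\subset N$. By induction $cR\subset N$ for some $c\ne0$. Hence $N$ contains a non-zero ideal.

Let $M$ be the sum of all $\C[X]$-submodules of $\VF(X)$ that are contained in $L$. By the above, $M$ contains a non-zero multiple of every LND, so it has rank $d$. Therefore the ideal
\[
J=\{f\in\C[X]:f\,\VF(X)\subset M\}
\]
is non-zero. For $\theta\in L$, $\mu\in M$ and $f\in\C[X]$ we have
\[
f[\theta,\mu]=[\theta,f\mu]-\theta(f)\mu\in L.
\]
Thus $[L,M]\subset M$. For $f\in J$ and $\xi\in\VF(X)$ it follows that
\[
\theta(f)\xi=[\theta,f\xi]-f[\theta,\xi]\in M,
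\]
so $J$ is stable under $L$.

If $L$ spans every tangent space, then $J=\C[X]$ by Lemma \ref{l:stable}, and $L=\VF(X)$. The converse is clear. \qed

\section{Proof of Theorem \ref{t:hol}}\label{s:hol}

Assume (1), and let $\mathcal A\ne\C$ be a closed invariant subalgebra. Differentiating along flows shows that $\mathcal A$ is stable under complete fields. It is then stable under $\Lieh(X)$, and by density under all holomorphic fields. If $g\in\mathcal A$ is non-constant, the functions $\xi(g)$, with $\xi$ arbitrary, form a non-zero ideal of $\cO(X)$ contained in $\mathcal A$. So the largest ideal contained in $\mathcal A$ is non-zero. It is closed and invariant, and it has no zeros because $\Auth(X)$ is transitive. On a Stein manifold such an ideal is $\cO(X)$. This proves (2). It is clear that (2) implies (3).

Assume (3). Embed $X$ as a closed subvariety of $\C^m$. Let $\mathbb B_r\subset\C^m$ be the open ball of radius $r$ and put $X_r=X\cap\overline{\mathbb B}_r$. Fix a large $r$. We say that a field $\eta$ is \emph{good} on a compact set if every $f\eta$, $f\in\cO(X)$, is a uniform limit on that set of elements of $\Lieh(X)$. It is enough to find finitely many fields which are good on $X_r$ and span the tangent space at each point of $X_r$. For then Cartan's Theorem B writes any holomorphic field as a combination of them with coefficients holomorphic near $X_r$, and the Oka--Weil theorem approximates the coefficients by elements of $\cO(X)$.

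\begin{Lem}\label{l:dense}
There are holomorphic shear fields $\delta_1,\dots,\delta_t$ such that every function in $\cO(X)$ is a uniform limit on $X_{r+1}$ of elements of $A=B_{\delta_1}\cdots B_{\delta_t}$.
\end{Lem}

\begin{proof}
By (3) the inclusion $X\to\C^m$ can be approximated on $X_{r+4}$, as well as we like, by a map $\varphi$ whose components lie in an algebra $A$ of this form. The restriction $\cO(\mathbb B_{r+4})\to\cO(X\cap\mathbb B_{r+4})$ is a surjection of Fr\'echet spaces, hence open. So if the approximation is good enough, $\varphi$ extends to a holomorphic map $\widetilde\varphi\colon\mathbb B_{r+4}\to\C^m$ which is so close to the identity on $\mathbb B_{r+3}$ that it maps $\mathbb B_{r+2}$ biholomorphically onto a convex domain.

On that domain $\widetilde\varphi^{-1}$ is a locally uniform limit of polynomial maps. Hence the coordinate functions $\widetilde\varphi^{-1}\circ\varphi$ are uniform limits on $X_{r+1}$ of elements of $A$. Since polynomials are dense in $\cO(X)$, the lemma follows.
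\end{proof}

Choose LNDs $\sigma_1,\dots,\sigma_d$ which are linearly independent at some point. Proposition \ref{p:chain}, applied to the sequence $\delta_1,\dots,\delta_t,\sigma_i$, gives holomorphic functions $c_i\ne0$ with $c_iA\sigma_i\subset\Lieh(X)$. By Lemma \ref{l:dense} the fields $\eta_i=c_i\sigma_i$ are good on $X_{r+1}$. They are linearly independent outside a proper analytic subset $\Sigma$.

Let $p\in X_r$. By flexibility, compositions of flows for small times move $p$ over a whole neighbourhood of $p$. So there is an automorphism $\alpha$ with $\alpha(X_r)\subset X_{r+1}$ and $\alpha(p)\notin\Sigma$. The algebra $\Lieh(X)$ is invariant under $\alpha$. Therefore the fields $\alpha^*\eta_i$ are good on $X_r$, and they span $T_pX$. Compactness of $X_r$ finishes the proof. \qed

\section{Proof of Theorem \ref{t:volume}}\label{s:volume}

Let $L$ now be the Lie algebra generated by the LNDs. Its elements preserve $\omega$ by (F2). For an algebraic bivector field $\beta$ define a vector field $\partial\beta$ by
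\[
\iota_{\partial\beta}\,\omega=d(\iota_\beta\omega),\qquad\text{where }\iota_{\xi\wedge\eta}=\iota_\xi\iota_\eta.
\]
The exact fields are precisely the fields $\partial\beta$. For a covector $\lambda$ we put $(\xi\wedge\eta)(\lambda)=\lambda(\xi)\eta-\lambda(\eta)\xi$ and extend linearly to all bivectors. Cartan's formula and the Leibniz rule give
\begin{align}
\partial(\xi\wedge\eta)&=[\xi,\eta]\quad\text{if $\xi$ and $\eta$ preserve $\omega$},\label{e:bracket}\\
\partial(f\beta)&=f\,\partial\beta+\beta(df).\label{e:leibniz}
\end{align}
Let $W=\{\beta:\partial\beta\in L\}$. We have to show that every bivector field belongs to $W$. By \eqref{e:bracket}, $\xi\wedge\eta\in W$ whenever $\xi,\eta\in L$. In particular
\begin{equation}\label{e:start}
B_\delta B_\sigma\cdot\delta\wedge\sigma\subset W\quad\text{for all LNDs }\delta,\sigma.
\end{equation}

\begin{Lem}\label{l:partner}
For every LND $\delta$ there is an LND $\sigma$ such that $B_\delta B_\sigma$ is birational. In particular $\delta\wedge\sigma\ne0$.
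\end{Lem}

\begin{proof}
Let $q$ be as in (F1). The set $Y$ of pairs of distinct points of $\{q\ne0\}$ on a common orbit of $\delta$ is locally closed of dimension $d+1$. By Theorem \ref{t:afkkz}(3) there is $g\in\SAut(X)$ with $\dim(Y\cap gY)\le2$. Put $\sigma=g_*\delta$ and $q'=q\circ g^{-1}$.

Choose a finitely generated subalgebra $A\subset B_\delta B_\sigma$ containing $q$, $q'$ and the numerators of generators of $(B_\delta)_q$ and of $(B_\sigma)_{q'}$. If $q(x)q'(x)\ne0$ and $A$ does not separate $x$ from a point $x'\ne x$, then $(x,x')\in Y\cap gY$. Since $d\ge3$, a general point $x$ is therefore separated from all other points. So the dominant morphism $X\to\operatorname{Spec}A$ is generically injective, and hence birational. Finally, proportional LNDs have the same kernel, which is not birational.
\end{proof}

\begin{Lem}\label{l:product}
Let $A,A'$ be birational subalgebras, and let $\beta,\beta'$ be bivector fields with $A\beta\subset W$ and $A'\beta'\subset W$. For every $a\in\C[X]$ there is $c\in\C[X]\setminus\{0\}$ such that
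\[
c\,AA'\cdot\beta(da)\wedge\beta'(da)\subset W.
\]
\end{Lem}

\begin{proof}
Since the algebras are birational, there are non-zero $b\in A$ and $b'\in A'$ with $ba,ba^2\in A$ and $b'a,b'a^2\in A'$. Let $f\in bA$ and $g\in b'A'$. For $j=0,1,2$ the fields
\[
\xi_j=\partial(a^jf\beta),\qquad\eta_j=\partial(a^jg\beta')
\]
belong to $L$. Put $\rho=f\beta(da)$ and $\tau=g\beta'(da)$. By \eqref{e:leibniz},
\[
\xi_j=a^j\xi_0+ja^{j-1}\rho,\qquad\eta_j=a^j\eta_0+ja^{j-1}\tau.
\]
Expanding, we get
\[
\xi_2\wedge\eta_0-2\,\xi_1\wedge\eta_1+\xi_0\wedge\eta_2=-2\,\rho\wedge\tau=-2fg\,\beta(da)\wedge\beta'(da).
\]
The left hand side is in $W$, so we can take $c=bb'$.
\end{proof}

By Lemma \ref{l:conductor}(2) there are LNDs $\delta_1,\dots,\delta_r$ whose kernels generate an algebra containing a non-zero ideal. Choose $\sigma_j$ for $\delta_j$ as in Lemma \ref{l:partner}, and put
\[
A_j=B_{\delta_j}B_{\sigma_j},\qquad\beta_j=\delta_j\wedge\sigma_j.
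\]
Then $A_j\beta_j\subset W$ by \eqref{e:start}. At a general point $\beta_j$ determines a $2$-plane. Since $d\ge3$, Theorem \ref{t:afkkz}(2) provides a translate $(A_0,\beta_0)$ of $(A_1,\beta_1)$ under $\SAut(X)$ whose plane at a general point differs from that of $\beta_1$.

We now construct non-zero decomposable bivector fields $\gamma_0,\dots,\gamma_r$ such that
\[
A_0\cdots A_j\cdot\gamma_j\subset W,
\]
and such that for $j<r$ the planes of $\gamma_j$ and $\beta_{j+1}$ differ at a general point. Put $\gamma_0=\beta_0$. Given $\gamma_j$, let $\Pi\ne\Pi'$ be the planes of $\gamma_j$ and $\beta_{j+1}$ at a general point $p$. Choose $a\in\C[X]$ such that $\lambda=da(p)$ is a general covector. At $p$ the vectors $\gamma_j(\lambda)$ and $\beta_{j+1}(\lambda)$ span the lines $\Pi\cap\ker\lambda$ and $\Pi'\cap\ker\lambda$. These lines are distinct, because $\Pi\cap\Pi'$ is either zero or a line on which $\lambda$ does not vanish. Lemma \ref{l:product} therefore gives a non-zero field
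\[
\gamma_{j+1}=c\,\gamma_j(da)\wedge\beta_{j+1}(da)\quad\text{with}\quad A_0\cdots A_{j+1}\cdot\gamma_{j+1}\subset W.
\]
The plane of $\gamma_{j+1}$ lies in $\ker da$. If $j+1<r$, the plane of $\beta_{j+2}$ does not, since $p$ and $\lambda$ are general. This completes the construction.

The algebra $A_0\cdots A_r$ contains a non-zero ideal. Hence the largest $\C[X]$-submodule $M$ of $W$ is non-zero. It is invariant under $\SAut(X)$, since this group preserves $\omega$ and $L$. By Theorem \ref{t:afkkz}, the values of $M$ at any point $p$ form a non-zero $\SL(T_pX)$-invariant subspace of $\Lambda^2T_pX$. This representation is irreducible, so by Nakayama's lemma $M$ contains all bivector fields. Thus $L$ contains all exact fields.

For the last assertion, note that by Grothendieck's comparison theorem the map $\xi\mapsto[\iota_\xi\omega]$ identifies the volume preserving fields modulo the exact ones with $H^{d-1}(X,\C)$. Brackets are exact by \eqref{e:bracket}. So the Lie algebra generated by the complete volume preserving fields is the sum of their linear span and the space of exact fields. \qed

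\section{Surfaces, $\SL_2$-varieties and suspensions}\label{s:classes}

\begin{Lem}\label{l:finite}
Let $\delta,\sigma$ be non-proportional LNDs on a surface $X$, and let $x\in B_\delta$ and $y\in B_\sigma$ be non-constant. Then $(x,y)\colon X\to\C^2$ is finite.
\end{Lem}

\begin{proof}
We have $\delta(y)\ne0$, since two fields on a surface that kill the same non-constant function are proportional. It follows that $x$ and $y$ are algebraically independent.

Let $s$ and $q$ be as in (F1) for $\delta$. The algebra $(B_\delta)_q$ is finitely generated and algebraic over $\C[x]$. In particular every non-zero element of $B_\delta$ divides a non-zero polynomial in $x$. The function $y$ is a polynomial of positive degree in $s$ over $(B_\delta)_q$. We can therefore choose a non-zero polynomial $Q(x)$ such that, after inverting it, $q$ and the leading coefficient of $y$ become units and $B_\delta$ becomes integral over $\C[x,1/Q(x)]$. Then $\C[X]$ is integral over $\C[x,y,1/Q(x)]$. By symmetry it is integral over $\C[x,y,1/P(y)]$ for some polynomial $P\ne0$.

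Both rings are integrally closed. So the minimal polynomial over $\C(x,y)$ of any $f\in\C[X]$ has its coefficients in their intersection, which is $\C[x,y]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:automatic}]
Case (1) is Lemma \ref{l:finite}.

In case (2) the upper unitriangular subgroup acts non-trivially, so it is generated by an LND $\delta$. The module $\C[X]$ is a sum of finite dimensional irreducible representations. Each of them is spanned by the translates of a highest weight vector, which lies in $B_\delta$. Hence $\cD(X)=\C[X]$.

In case (3) every LND $\delta$ on $Y$ gives the two LNDs
\[
u\delta+\delta(f)\frac{\partial}{\partial v},\qquad v\delta+\delta(f)\frac{\partial}{\partial u}
\]
on $X$. Their kernels contain $B_\delta[u]$ and $B_\delta[v]$ respectively, so again $\cD(X)=\C[X]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:surfaces}]
A common zero of the complete fields is a zero of all of $\Lie(X)$, so the condition is necessary.

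Conversely, Lemma \ref{l:finite} shows that Theorem \ref{t:adp} applies. Let $J$ be the ideal it provides. The zero set of $J$ is invariant under all complete algebraic fields. Suppose that it contains an irreducible curve $C$, and keep the notation of Lemma \ref{l:finite}. If $q$ vanishes on $C$, then so does a non-zero polynomial in $x$. If not, then $C$ is the closure of an orbit of $\delta$. In both cases $x$ is constant on $C$. Likewise $y$ is constant on $C$, which contradicts the lemma.

So the zero set of $J$ is finite. Being invariant, it consists of common zeros of the complete algebraic fields. If there are none, then $J=\C[X]$.
\end{proof}

\section{Proof of Theorem \ref{t:fibers}}\label{s:fibers}

We write $x\cdot y=x^Ty$ for $x,y\in\C^n$, and $e$ for the last standard basis vector. Define vectors $u_j$ by $u_0=0$, $u_1=e$ and
\begin{equation}\label{e:rec}
u_{j+1}-u_{j-1}=S_ju_j,\qquad1\le j\le K.
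\end{equation}
Two consecutive vectors never vanish together. Up to the order of its two halves, the last row of the product is $(u_K,u_{K+1})$. So the fibers of $\Phi_K$ are the varieties
\[
F^K_{a,b}=\{u_K=a,\ u_{K+1}=b\},\qquad(a,b)\ne(0,0).
\]
By \cite[Lemma 6.2]{IKL} the fiber is regular except in two cases: $K$ is odd and $a=e$, or $K$ is even and $(a,b)=(0,e)$.

If $a=0$, then $F^K_{0,b}$ is the product of $F^{K-1}_{b,0}$ with the affine space of the matrices $S_K$. It therefore suffices to study $F=F^K_{a,b}$ under the assumption
\begin{equation}\label{e:assume}
K\ge2,\qquad a\ne0,\qquad\text{and $a\ne e$ if $K$ is odd.}
\end{equation}
We regard $u_2,\dots,u_{K-1}$ as additional coordinates on $F$, subject to \eqref{e:rec}.

\subsection{Three families of LNDs}

A dot denotes the derivative along the field being defined. Coordinates that are not mentioned stay fixed. Let $N$ be a constant skew-symmetric matrix. The fields of \emph{type I} are
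\[
\dot S_j=(Nu_j)(Nu_j)^T,\qquad 1\le j\le K.
\]
They preserve \eqref{e:rec} and are locally nilpotent. At a point where $u_j\ne0$ they span all symmetric variations $T$ of $S_j$ with $Tu_j=0$.

For the other two types we use the symmetric matrix
\[
P(\xi,u,y)=(\xi\cdot u)(y\xi^T+\xi y^T)-(y\cdot u)\,\xi\xi^T.
\]
It satisfies
\begin{equation}\label{e:P}
P(\xi,u,y)u=(\xi\cdot u)^2y,\qquad P(\xi,u,y)v=(\xi\cdot u)(y\cdot v)\,\xi\ \text{ if }\xi\cdot v=0.
\end{equation}
Fix an index $j\le K-2$ and constant vectors $\alpha,\beta,\xi$. We make one of two choices.
\begin{itemize}
\item \emph{Type II} ($j\ge1$): $w=0$, $\lambda=1$ and $T=zz^T$, where $z$ is a constant vector with $\xi\cdot z=0$.
\item \emph{Type III} ($j\ge2$): $w=NS_j\xi$, $\lambda=(\alpha\cdot u_{j-1})^2$ and $T=0$.
\end{itemize}
In both cases $v=S_jw+Tu_j$ satisfies $\xi\cdot v=0$. Put
\[
\mu=(\xi\cdot u_{j+1})^2,\qquad\nu=(\beta\cdot u_{j+2})^2,\qquad y=w+S_{j+1}v,
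\]
and define
\begin{gather*}
\dot u_j=\lambda\mu\nu\,w,\qquad\dot S_j=\lambda\mu\nu\,T,\qquad\dot u_{j+1}=\lambda\mu\nu\,v,\\
\dot S_{j-1}=\mu\nu\,P(\alpha,u_{j-1},w),\qquad\dot S_{j+1}=-\lambda\nu\,P(\xi,u_{j+1},y),\\
\dot S_{j+2}=-\lambda\mu\,P(\beta,u_{j+2},v).
\end{gather*}
For type II the formula for $\dot S_{j-1}$ is omitted. The first identity in \eqref{e:P} shows that the equations \eqref{e:rec} with indices $j-1,\dots,j+2$ are preserved. The remaining equations are not affected.

The quantities $w$, $T$, $v$, $\xi\cdot u_{j+1}$, $\lambda$, $\mu$ and $\nu$ are constant along the flow. Hence every coordinate other than $S_{j+1}$ is an affine function of time. By the second identity in \eqref{e:P},
\[
\dot y=-\lambda\nu\,(\xi\cdot u_{j+1})(y\cdot v)\,\xi.
\]
So $y\cdot v$ is constant, $y$ is affine in time, and $S_{j+1}$ is polynomial in time. The field is therefore locally nilpotent.

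The equations \eqref{e:rec} are unchanged by the reversal
\[
(u_i,S_i)\mapsto(u_{K+1-i},-S_{K+1-i}),
\]
apart from their boundary values, which played no role in the construction. So we also have the mirror images of these fields.

\subsection{Flexibility}

Let $\Omega\subset F$ be the open set on which $u_2,\dots,u_{K-1}$ are all non-zero. It is an affine bundle over $(\C^n\setminus\{0\})^{K-2}$, so it is smooth and irreducible. The fields of type I span its vertical tangent spaces.

At a point of $\Omega$, consider a vector $z$ with $z\cdot u_j\ne0$ which is not parallel to $u_{j+1}$. We can choose $\xi$ and $\beta$ with $\xi\cdot z=0$ and $\mu\nu\ne0$. The corresponding field of type II moves $u_{j+1}$ in the direction $z$ and fixes the other vectors $u_i$. Since $n\ge2$, such vectors $z$ span $\C^n$. Thus the LNDs span the tangent space at every point of $\Omega$.

It remains to move an arbitrary point into $\Omega$ by flows of LNDs. Suppose that $u_j=0$ for some $j$ with $2\le j\le K-2$, and that $u_{j+2}\ne0$. Then $u_{j-1}=u_{j+1}\ne0$. If $S_j=0$, a field of type II makes $S_j$ non-zero. It changes no $u_i$, because $v=0$ at this point. So we may assume $S_j\ne0$. Choose $\xi$ with $S_j\xi\ne0$ and $\xi\cdot u_{j+1}\ne0$, and then choose $N$, $\alpha$, $\beta$ with $w\ne0$ and $\lambda\nu\ne0$. The field of type III has $\dot u_j\ne0$. Following it for a short time lowers the number of vanishing vectors. The mirror fields do the same if $u_j=0$, $3\le j\le K-1$ and $u_{j-2}\ne0$.

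At a point outside $\Omega$, take a maximal string $j_0,j_0+2,\dots,j_1$ of indices in $\{2,\dots,K-1\}$ at which $u_j$ vanishes. One of the two moves applies unless $j_0=2$ and $j_1=K-1$. In that case $K$ is odd and $a=u_K=u_1=e$, contrary to \eqref{e:assume}. So every point can be moved into $\Omega$, and $F$ is smooth, irreducible and flexible.

\subsection{The density properties}

The matrices $S_1$ and $S_K$ enter \eqref{e:rec} only through $S_1e$ and $S_Ka$. Hence
\[
F\cong F'\times\C^{n(n-1)}
\]
for a smooth affine variety $F'$, and $n(n-1)\ge2$. Thus every regular fiber $X$ is flexible and has the form $X'\times\C^2$. Its dimension is $d=Kn(n+1)/2-2n\ge5$.

The kernels of the two coordinate fields on $\C^2$ generate $\C[X]$. Moreover $H^{d-1}(X,\C)=H^{d-1}(X',\C)=0$, since $X'$ is affine of dimension $d-2$. As a regular level set of a polynomial map between affine spaces, $X$ carries an algebraic volume form. The Main Theorem now gives both density properties. \qed

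\begin{Rem}
For these particular varieties the new step is flexibility. Because of the factor $\C^2$, the criteria of \cite{KK08,KK16} could also be used in the last paragraph.
\end{Rem}

\section{Open questions}\label{s:open}

By Theorem \ref{t:adp}, a positive answer to the following question would show that every smooth flexible affine variety of dimension at least two has the algebraic density property. By Theorem \ref{t:hol}, the corresponding question for the density property is equivalent to condition (3) of that theorem.

\begin{OP}
Is the Derksen invariant of a smooth flexible affine variety of dimension at least three always trivial?
\end{OP}

Lemma \ref{l:partner} and the construction following Lemma \ref{l:product} both use $d\ge3$.

\begin{OP}
Which flexible surfaces with an algebraic volume form have the algebraic volume density property?
\end{OP}

Corollary \ref{c:surfaces} reduces the algebraic density property of Gizatullin surfaces to a question about finitely many points.

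\begin{OP}
Can the complete algebraic vector fields on a smooth Gizatullin surface have a common zero?
\end{OP}

\end{document}
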